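\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Wave equation on homogeneous vector bundles]{Wave equation on homogeneous vector bundles over noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

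\begin{abstract}
We prove pointwise wave kernel estimates on all homogeneous vector bundles over all Riemannian symmetric spaces of noncompact type, at the critical regularity, with or without a spectral gap. The optimal decay in time and the optimal polynomial factor in space are both expressed in terms of the Plancherel measure, and both are attained. Dispersive and Strichartz inequalities follow.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
On $\R^d$, the kernel of $(1-\Delta)^{-\sigma/2}e^{it\sqrt{-\Delta}}$ is $O(|t|^{-\frac{d-1}2})$ when $\re\sigma=\frac{d+1}2$ and $\im\sigma\neq0$. Bounds of this kind lie behind the Strichartz inequalities \cite{KeTa98}.

Let $X=G/K$ be a symmetric space of noncompact type, of dimension $d$ and rank $\ell$. For hyperbolic spaces, the corresponding bounds are in \cite{APV12,AnPi14}. For $G$ complex and $\re\sigma=\frac{d+1}2$, Zhang \cite[Theorem 1.1]{Zha21} showed that the normalized wave kernel satisfies
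\begin{equation}\label{form}
\|\widetilde\omega_t^\sigma(x)\|\lesssim(1+|x|)^N\,e^{-\rho(x^+)}\,|t|^{-a}
\end{equation}
for some $N$, with $a=\frac{d-1}2$ in small time and $a=\frac d2$ in large time. Anker and Zhang \cite{AnZh24} extended this to all $X$ with $d\ge3$. The large time exponent becomes $\frac D2$, where $D$ is the dimension at infinity. For the shifted Laplacian and sufficiently decaying multipliers, Kuznetsova and Song \cite{KuSo25} obtained $a=D$, and also the bound $|t|^{-\frac{\ell-1}2}(\log|t|)^{\frac{D-\ell}2}e^{-\rho(x^+)}$ for $|x|\le3|t|$ and large $|t|$.

These results concern functions only, and they do not identify the best $N$. We determine exactly when \eqref{form} holds, for every space, every homogeneous bundle and every mass.

Let $E$ be the bundle associated with a finite-dimensional unitary representation $(\tau,V)$ of $K$, and let $\nabla$ be its canonical connection. Let
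\[
L=\nabla^*\nabla+B\ge0,
\]
where $B$ is an invariant self-adjoint endomorphism of $E$. Examples are the scalar and shifted Laplacians, the Hodge Laplacians and the square of the Dirac operator, with or without a mass term. Since $L$ may have eigenvalues, we use the projection $\mathbf P_c$ onto its continuous spectrum. Fix $b\ge0$, with $b>0$ if $L$ is not invertible, and set
\[
W_t^\sigma=(L+b)^{-\frac\sigma2}e^{it\sqrt L}\,\mathbf P_c,\qquad
\widetilde W_t^\sigma=\frac{e^{\sigma^2}}{\Gamma(\frac{d+1}2-\sigma)}\,W_t^\sigma .
\]
Their kernels $\omega_t^\sigma$ and $\widetilde\omega_t^\sigma$ take values in $\End V$.

The continuous spectrum consists of a finite set $\cS$ of series (Section \ref{prelim}). A series $\xi$ has a parameter $\lambda\in\R^{r_\xi}$, with $1\le r_\xi\le\ell$, and $L$ acts on it by $|\lambda|^2+\kappa_\xi^2$, with $\kappa_\xi\ge0$. Let $2n_\xi$ be the order of vanishing of its Plancherel density at $0$. Put $\nu_\xi=r_\xi+2n_\xi$ and
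\[
(\gamma_\xi,\beta_\xi)=
\begin{cases}
(\frac{\nu_\xi}2,\frac{r_\xi}2)&\text{if }\kappa_\xi>0,\\[2pt]
(\nu_\xi,\frac{r_\xi-1}2)&\text{if }\kappa_\xi=0,
\end{cases}
\qquad
\gamma=\min_{\xi\in\cS}\gamma_\xi,\qquad
\beta=\min\Big\{\frac{\ell-1}2,\ \min_{\xi\in\cS}\beta_\xi\Big\}.
\]

\begin{theorem}[Pointwise kernel estimates]\label{main}
Let $\re\sigma=\frac{d+1}2$.

\textup{(i)} Uniformly in $\sigma$ and in $x$ with $|x|\ne|t|$,
\[
\|\widetilde\omega_t^\sigma(x)\|\lesssim e^{-\rho(x^+)}
\begin{cases}
|t|^{-\frac{d-1}2}&\text{if }0<|t|<1,\\
\sum_{\xi\in\cS}|t|^{-\gamma_\xi}(1+|x|)^{n_\xi}&\text{if }|t|\ge1,\ |x|\le\frac{|t|}2,\\
|t|^{-\beta}&\text{if }|t|\ge1.
\end{cases}
\]

\textup{(ii)} Fix $\sigma$ with $\im\sigma\ne0$. There is $R_0\ge1$ such that
\[
\sup_{|x|\le R,\ |x|\neq|t|}e^{\rho(x^+)}\|\widetilde\omega_t^\sigma(x)\|\asymp
\begin{cases}
|t|^{-\frac{d-1}2}&\text{if }0<|t|<1,\ R\ge2|t|,\\
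\sum_{\xi\in\cS}|t|^{-\gamma_\xi}R^{n_\xi}&\text{if }R_0\le R\le\frac{|t|}2,\\
|t|^{-\beta}&\text{if }|t|\ge1,\ R\ge2|t|.
\end{cases}
\]

\textup{(iii)} For such $\sigma$, and for $N\ge0$, the estimate \eqref{form} holds for all $|t|\ge1$ if and only if $a\le\gamma$ and $N\ge a-\beta$.
\end{theorem}

\begin{remark}
For $L=-\Delta$ on functions, $\gamma=\frac D2$ and $\beta=\frac{\ell-1}2$. So the best $N$ in \cite{Zha21,AnZh24} is $0$ in small time and $\frac{D-\ell+1}2$ in large time. For the shifted Laplacian, $\gamma=D$, and the bound $|t|^{-\frac{\ell-1}2}e^{-\rho(x^+)}$ holds without a logarithm. Part \textup{(ii)} also shows, for our multipliers, that the rates $\frac D2$ and $D$ are optimal for bounded $x$, as conjectured in \cite{KuSo25}. On bundles, the exponents can be much smaller (Section \ref{appl}).
\end{remark}

\begin{remark}
The lower bounds concern suprema over balls. We do not claim a lower bound at every point.
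\end{remark}

\begin{theorem}[Dispersion property]\label{disp}
Let $2<q<\infty$ and $\sigma=(d+1)(\frac12-\frac1q)$. Then
\[
\|W_t^\sigma\|_{L^{q'}\to L^q}\lesssim
\begin{cases}
|t|^{-(d-1)(\frac12-\frac1q)}&\text{if }0<|t|<1,\\
|t|^{-\gamma}&\text{if }|t|\ge1,
\end{cases}
\]
and this norm is comparable to $|t|^{-\gamma}$ for all large $|t|$.
\end{theorem}

The main step is to write each Eisenstein integral as a finite sum of plane waves with controlled amplitudes, uniformly up to the walls (Proposition \ref{dec}). Near their stationary directions, these amplitudes are radial up to an error that gains half a derivative. This gain absorbs all the losses in Harish-Chandra's estimates.

Several ideas come from earlier work. Asymptotics along the walls were used for scalar kernels in \cite{AnJi99,KuSo25}. At very high frequencies we adapt to bundles the Hadamard parametrix of \cite{Ber77,CGM01,AnZh24}. The role of $\nu_\xi$ is known for the heat kernel \cite{LoMe00,Olb02}; see also \cite{SST25}.

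Section \ref{prelim} states the facts that we use. Theorems \ref{main} and \ref{disp} are proved in Sections \ref{pointwise} and \ref{dispersive}. Section \ref{appl} contains a Strichartz inequality and examples.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The group $G$ is connected and semisimple with finite center, and $\mathfrak g=\mathfrak k\oplus\fp$. Let $\fa\subset\fp$ be maximal abelian, identified with its dual, with positive chamber $\fa^+$. Let $\rho$ be the half sum of the positive roots, counted with their multiplicities $m_\alpha$. For $x\in K(\exp x^+)K$ with $x^+\in\overline{\fa^+}$, put $|x|=|x^+|$. The radial density of the Haar measure is $\lesssim e^{2\rho(H)}$, and is comparable to this away from the walls. The Jacobian $J$ of the exponential map satisfies
\begin{equation}\label{jac}
J(H)^{-\frac12}\asymp e^{-\rho(H)}\prod_{\alpha>0}(1+\alpha(H))^{\frac{m_\alpha}2}\qquad(H\in\overline{\fa^+}),\qquad \sum_{\alpha>0}m_\alpha=d-\ell .
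\end{equation}
A set $I$ of simple roots defines a standard parabolic subgroup $P_I=M_IA_IN_I$. It also defines an orthogonal splitting $H=H_I+H^I$, with $H_I\in\fa_I$ and $H^I\in\operatorname{span}I$.

We write $\jb v=(1+|v|^2)^{1/2}$. In error terms, $N$ is arbitrarily large. Exponents denoted by $C$ and $\delta>0$ depend only on $X$ and $L$.

Sections of $E$ are maps $u:G\to V$ with $u(gk)=\tau(k)^{-1}u(g)$. A kernel $\omega$ acts by $\int_G\omega(g^{-1}h)u(h)\,dh$, and $\|\omega(x)\|$ is bi-$K$-invariant. Note that $x\mapsto x^{-1}$ preserves $|x|$ and $\rho(x^+)$. Diagonalizing $B$ and decomposing $\tau$, we may assume that $\tau$ is irreducible. Then $L$ is a constant minus the Casimir operator.

\subsection{Harmonic analysis on $E$}
The following facts belong to Harish-Chandra's theory \cite{HC75,HC76a,HC76b}. They also hold for the groups $M_I$. See \cite[Chapter I]{Art83} for a summary, \cite{KnSt80} for the zeros of the Plancherel density, and \cite{CaDe98,BaSc05} for normalized Eisenstein integrals.

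\smallskip
\noindent\textbf{(F1) Plancherel formula.}
Consider pairs $(P,\xi)$, where $P=MA_PN_P$ is a standard parabolic subgroup and $\xi$ is a discrete series representation of $M$. Up to conjugacy, $\tau$ occurs in the induced representations $\mathcal I_{\xi,\lambda}$, $\lambda\in\fa_P$, for only finitely many pairs. These pairs split $L^2(X,E)$ orthogonally, with projections $\mathbf P_\xi$. The pairs with $P=G$ give the point spectrum, and the others form $\cS$. For $\xi\in\cS$ we have $r_\xi=\dim\fa_P$, and $f(L)\mathbf P_\xi$ has the kernel
\begin{equation}\label{planch}
\int_{\fa_P}f(|\lambda|^2+\kappa_\xi^2)\,\Phi_{\xi,\lambda}(x)\,\mu_\xi(\lambda)\,d\lambda,\qquad
\Phi_{\xi,\lambda}(x)=\sum_T T^*\,\mathcal I_{\xi,\lambda}(x)\,T.
\end{equation}
Here $T$ runs over an orthonormal basis of $\operatorname{Hom}_K(V,\mathcal I_{\xi,\lambda})$. In particular, $\tr\Phi_{\xi,\lambda}(e)$ is a positive constant.

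When $\xi$ is fixed, we often omit it from the notation. We put $m=\dim N_P$ and $d_M=\dim M/(K\cap M)$. Then $d=r+m+d_M$. If $P$ is minimal, then $d_M=0$ and $r=\ell$. Otherwise $d_M\ge2$.

\smallskip
\noindent\textbf{(F2) Plancherel density.}
We have $\mu(\lambda)=\prod_\alpha\mu_\alpha(\alpha\cdot\lambda)$, over the reduced roots of $(P,A_P)$. Each $\mu_\alpha$ is even, analytic on $\R$ and positive on $\R\setminus\{0\}$. It vanishes at $0$ to order $0$ or $2$. At infinity it is a symbol, and $\mu_\alpha(v)=c_\alpha|v|^{d_\alpha}(1+O(|v|^{-1}))$, where $d_\alpha\geq1$ is the total multiplicity of the positive multiples of $\alpha$. Thus $\sum d_\alpha=m$.

The $n_\xi$ roots with $\mu_\alpha(0)=0$ form, up to scaling, the positive part of a root system. Their product $\bpi$ is therefore a harmonic polynomial. The integral of $\mu$ over the sphere of radius $\varrho$ equals $\varrho^{\nu-1}\varpi(\varrho)$, with $\varpi$ smooth, even and positive.

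\smallskip
\noindent\textbf{(F3) $c$-functions.}
Let $\mathcal A_\xi$ be the finite-dimensional Hilbert space of $\End V$-valued $\tau$-spherical functions on $M$ whose entries are coefficients of $\xi$. Its elements are $O(e^{-\rho(H)-\delta|H|})$ at $\exp H$, for $H$ in the closed positive chamber of $M$. The function $\Phi_{\xi,\lambda}$ is an Eisenstein integral $E(\psi_\xi,\lambda)$, with $\psi_\xi\in\mathcal A_\xi$ independent of $\lambda$. Eisenstein integrals are entire in $\lambda$ and are $O(e^{C|x|}\|\psi\|)$ for $|\im\lambda|\le1$.

Let $s:\fa_P\to\fa_{I'}$ be a bijection induced by the Weyl group, and let $c(s,\lambda):\mathcal A_\xi\to\mathcal A_{s\xi}$ be the corresponding $c$-function. For real $\lambda$, the Maass--Selberg relations say that $\mu(\lambda)^{1/2}c(s,\lambda)$ is a fixed multiple of a unitary map. The functions
\[
c(1,\lambda)^{-1},\qquad \mu(\lambda)c(1,\lambda),\qquad c^\circ(s,\lambda)=c(s,\lambda)c(1,\lambda)^{-1}
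\]
are holomorphic with polynomial growth in a tube $|\im\lambda|<\delta$. The last one is unitary for real $\lambda$. We put $E^\circ(\psi,\lambda)=E(c(1,\lambda)^{-1}\psi,\lambda)$.

\smallskip
\noindent\textbf{(F4) Constant terms.}
Taking constant terms is transitive. The constant term of $F=E^\circ(\psi,\lambda)$ along $P_I$ is
\begin{equation}\label{ct}
F_I(e^H)=\sum_{s\in S_I}e^{i\,s\lambda\cdot H_I}\,E^\circ_{M_I}\big(c^\circ(s,\lambda)\psi,(s\lambda)^I\big)(e^{H^I}).
\end{equation}
Here $S_I$ is a finite, possibly empty, set of maps $s:\fa_P\to\fa_{I'}$ as above, with $I'\subset I$. The Eisenstein integral on $M_I$ is taken relative to $P_{I'}\cap M_I$. When $I'=I$, it is simply the function $c^\circ(s,\lambda)\psi$.

Suppose that $I$ omits one simple root $\alpha$, that $H\in\overline{\fa^+}$, and that $\alpha$ takes the largest value at $H$ among the simple roots. Then, for real $\lambda$,
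\begin{equation}\label{rem}
\big\|e^{\rho(H)}F(e^H)-e^{\rho(H^I)}F_I(e^H)\big\|\lesssim\jb\lambda^Ce^{-\delta|H|}\|\psi\|.
\end{equation}

\smallskip
By (F3), the difference in \eqref{rem} is holomorphic and $O(\jb\lambda^Ce^{C|H|}\|\psi\|)$ in a tube. The three lines theorem shows that \eqref{rem} persists in a thinner tube, with a smaller $\delta$.

We also need the leading behavior of the $c$-functions at infinity (compare \cite{Wal75}).

\begin{lemma}\label{cfun}
There is an operator-valued function $q_s$ on $\fa_P$, positively homogeneous of degree $\frac m2$ and H\"older continuous of order $\frac12$ on the unit sphere, such that
\[
\mu(\lambda)c(s,\lambda)=q_s(\lambda)+O(\jb\lambda^{\frac{m-1}2}).
\]
\end{lemma}

\begin{proof}
The $c$-functions are given by standard intertwining operators acting on finitely many $K$-types \cite[\S I.3]{Art83}. Hence $c(s,\lambda)$ is a product of constant maps and of one factor $c_\alpha(\alpha\cdot\lambda)$ for each reduced root. Each $\mu_\alpha^{1/2}c_\alpha$ is bounded on $\R$. By (F2), it suffices to show that
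\begin{equation}\label{calpha}
c_\alpha(v)=|v|^{-d_\alpha/2}\big(c_\alpha^\pm+O(|v|^{-1})\big)\qquad(v\to\pm\infty).
\end{equation}

Embed $\xi$ in a principal series of $M$ and factor the intertwining operator. Then $c_\alpha$ is the restriction of a product of real rank one integrals $\int_{\bar N}e^{-(iz+\rho_0)h(\bar n)}f(\mathbf k(\bar n))\,d\bar n$. Here $f$ is smooth, $\mathbf k$ and $h$ are the Iwasawa components, and $z$ is an affine function of $v$ moving on a horizontal line. The dimensions of these groups $\bar N$ add up to $d_\alpha$.

The function $h\ge0$ is proper, and its only critical point is the nondegenerate minimum at the identity. So each integral is the meromorphic continuation of $\int_0^\infty e^{-izh}h^{\frac12\dim\bar N-1}g(h)\,dh$, with $g$ smooth on $[0,\infty)$. At infinity, the amplitude has a differentiable expansion in real exponentials; this is how the continuation is obtained \cite{Sch71}. The part $h\ge1$, cut off smoothly, therefore decays rapidly along horizontal lines. The endpoint $h=0$ gives $|z|^{-\frac12\dim\bar N}(c^\pm+O(|z|^{-1}))$. This proves \eqref{calpha}.
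\end{proof}

\subsection{Euclidean oscillatory integrals}
On $\R^n$, let $\phi(\zeta)=\sqrt{|\zeta|^2+\kappa^2}$. Let $t,\Lambda>0$ with $\Lambda\ge10\kappa$. Let $a$ be radial and supported in $\frac\Lambda4\le|\zeta|\le4\Lambda$, with $|\nabla^ka|\lesssim\Lambda^{-k}$ for all $k$. The integral $I(Y)=\int e^{it\phi+i\zeta\cdot Y}a\,d\zeta$ satisfies the standard bounds (see for instance \cite{GPW08})
\begin{align}
|I|&\lesssim\Lambda^n\jb{\Lambda t}^{-\frac{n-1}2},&&\text{with an extra factor }\jb{\Lambda(t-|Y|)}^{-N}\text{ if }\kappa=0,\label{E1}\\
|I|&\lesssim\Lambda^{\frac{n+2}2}t^{-\frac n2}&&\text{if }\kappa>0,\label{E2}\\
|I|&\lesssim\Lambda^n\jb{\Lambda(t+|Y|)}^{-N}&&\text{if }|Y|\le\tfrac t2\text{ or }|Y|\ge2t.\label{E3}
\end{align}

Fix $\Lambda_0\ge10$ such that $\Lambda_0\ge10\kappa_\xi$ for all $\xi\in\cS$, and such that $\Lambda_0^2/4$ exceeds the eigenvalues of $L$. Take a smooth partition
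\[
1=\chi_0(v)+\sum_{\Lambda\in\{\Lambda_0,2\Lambda_0,4\Lambda_0,\dots\}}\chi(v/\Lambda)\qquad(v\geq0),
\]
with $\chi_0$ real and $\chi$ supported in $[\frac12,2]$. For $\sigma=\frac{d+1}2+iy$ with $y\ne0$, we write $C_\sigma$ for any quantity $\lesssim\jb y^{k}/|y|$ with $k$ independent of $y$. Thus $C_\sigma\,|e^{\sigma^2}/\Gamma(-iy)|\lesssim1$.

\begin{lemma}\label{sum}
Let $10\kappa\le\Lambda_0$, and assume that $n\ge2$ or $t\ge1$. For any finite set of consecutive dyadic scales $\Lambda$,
\[
\Big|\sum_\Lambda\int_{\R^n}e^{it\phi+i\zeta\cdot Y}\chi(\phi/\Lambda)\,|\zeta|^{\frac{d-n}2}(\phi^2+b)^{-\frac\sigma2}d\zeta\Big|\le C_\sigma\,t^{-\frac{n-1}2}.
\]
\end{lemma}

\begin{proof}
The amplitude has size $\Lambda^{-\frac{n+1}2}$, so the scales $\Lambda\le1/t$ are summed trivially. By \eqref{E3}, we may assume that $|Y|\asymp t$. Pass to polar coordinates, with $\varrho=|\zeta|$, and use the asymptotics of the Bessel function. Up to absolutely convergent errors of the required size, we get constant multiples of
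\[
|Y|^{-\frac{n-1}2}\int\Xi(\varrho)\,\varrho^{-1-iy}e^{i(t\phi\pm|Y|\varrho)}d\varrho .
\]
Here $\Xi$ is the sum of the cut-offs, and it has uniformly bounded variation.

Put $w=\log(\phi+\varrho)$. Then $\varrho^{-1-iy}d\varrho=2^{iy}e^{-iyw}(1+O(\jb ye^{-2w}))\,dw$, and the full phase has the form $\Psi=p_+e^w+p_-e^{-w}-yw$ with $p_\pm\in\R$. We have $\Psi'-\Psi'''=-y$. The line splits into boundedly many intervals on each of which $\Psi'$ is monotone and either $|\Psi'|\ge\frac{|y|}2$ or $|\Psi'''|\ge\frac{|y|}2$. By van der Corput's lemma, the integral of $e^{i\Psi}$ over any interval is $O(|y|^{-1}+|y|^{-1/3})$. The lemma follows.
\end{proof}

\section{Pointwise estimates of the wave kernel}\label{pointwise}
Taking adjoints, we may assume that $t>0$. The above partition, applied to $\sqrt L$, gives
\[
\omega_t^\sigma=\omega_t^{\sigma,0}+\sum_\Lambda\omega_t^{\sigma,\Lambda}.
\]
The projection $\mathbf P_c$ plays no role in $\omega_t^{\sigma,\Lambda}$. We fix a small $\varepsilon\in(0,\frac12)$, specified in the proof of Proposition \ref{mid}. A scale $\Lambda$ is called \emph{intermediate} if $\Lambda^{1-\varepsilon}\le t$, and \emph{high} otherwise. For a given series, $\phi=\sqrt{|\lambda|^2+\kappa_\xi^2}$.

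\subsection{Decomposition into plane waves}
Given $H\in\overline{\fa^+}$, number the simple roots so that $\alpha_1(H)\le\dots\le\alpha_\ell(H)$. Put
\[
I_j=\{\alpha_1,\dots,\alpha_j\},\qquad H_j=H_{I_j},\qquad H^j=H^{I_j}.
\]
Fix $\xi\in\cS$. For $s\in S_{I_j}$ we have $\fa_{I_j}\subset s\fa_P$, so we can define $Y_{j,s}=s^{-1}H_j\in\fa_P$. Then $|Y_{j,s}|=|H_j|\le|H|$.

\begin{proposition}\label{dec}
We have
\begin{equation}\label{decf}
e^{\rho(H)}\mu(\lambda)\,\Phi_{\xi,\lambda}(e^H)=\bpi(\lambda)\sum_{j=\ell-r}^{\ell}\ \sum_{s\in S_{I_j}}e^{i\lambda\cdot Y_{j,s}}A_{j,s}(\lambda,H),
\end{equation}
with the following bounds, uniform in $H\in\overline{\fa^+}$ and $\lambda\in\fa_P$.

\textup{(a)} For every $k$, $\|\nabla_\lambda^kA_{j,s}\|\lesssim_k\jb\lambda^Ce^{-\delta|H^j|}$.

\textup{(b)} There are uniformly bounded $Q_{j,s}(H)\in\End V$ such that
\[
\big\|\bpi(\lambda)A_{j,s}(\lambda,H)-|\lambda|^{\frac m2}Q_{j,s}(H)\big\|\lesssim w^C\jb\lambda^{\frac{m-1}2}
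\]
whenever $w\ge1$ and $\lambda$ lies within distance $w$ of the half-line $-\R_+Y_{j,s}$.
\end{proposition}

\begin{proof}
By (F3), the function $\mu(\lambda)c(1,\lambda)\psi_\xi$ has norm $\asymp\mu(\lambda)^{1/2}$ for real $\lambda$. So it vanishes on the zero set of $\bpi$. It therefore equals $\bpi(\lambda)\psi(\lambda)$, with $\psi$ holomorphic and of polynomial growth in a tube. Thus $\mu\,\Phi_{\xi,\lambda}=\bpi F$, where $F=E^\circ(\psi(\lambda),\lambda)$.

Put $F_j=e^{\rho(H^j)}F_{I_j}(e^H)$, so that $F_\ell=e^{\rho(H)}F(e^H)$, and write
\[
F_\ell=F_{\ell-r}+\sum_{j>\ell-r}(F_j-F_{j-1}).
\]
Let $j>\ell-r$. By \eqref{ct} and transitivity, $F_j-F_{j-1}=\sum_se^{i\lambda\cdot Y_{j,s}}A_{j,s}$. Here $A_{j,s}$ is the difference in \eqref{rem} for the group $M_{I_j}$, the subset $I_{j-1}$, the point $H^j$ and the data $(c^\circ(s,\lambda)\psi(\lambda),(s\lambda)^{I_j})$. The root $\alpha_j$ is the largest element of $I_j$ at $H^j$, so \eqref{rem} applies. In a tube, it gives
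\begin{equation}\label{Aj}
\|A_{j,s}\|\lesssim\jb{(s\lambda)^{I_j}}^Ce^{-\delta|H^j|}\,\|c^\circ(s,\lambda)\psi(\lambda)\|.
\end{equation}
For $j=\ell-r$ we have $\dim\fa_{I_j}=r$, and \eqref{ct} gives the remaining terms of \eqref{decf}, with
\begin{equation}\label{Acusp}
A_{j,s}=e^{\rho(H^j)}\big[c^\circ(s,\lambda)\psi(\lambda)\big](e^{H^j}).
\end{equation}
By (F3), these also satisfy \eqref{Aj}. Cauchy's inequalities now give (a).

We turn to (b). Let first $j>\ell-r$, and take $Q_{j,s}=0$. Since $(sY_{j,s})^{I_j}=0$, the hypothesis on $\lambda$ gives $|(s\lambda)^{I_j}|\le w$. Write $s\fa_P=\fa_{I'}$. For dimension reasons, $I'$ is a proper subset of $I_j$. Choose $\alpha\in I_j\setminus I'$. Then $\alpha\circ s$ is a root of $\fa_P$, and $|\alpha(s\lambda)|\lesssim w$. By (F2), $\mu(\lambda)^{1/2}\lesssim w^C\jb\lambda^{\frac{m-1}2}$. As $c^\circ$ is unitary and $\|\bpi\psi\|\asymp\mu^{1/2}$, the claim follows from \eqref{Aj}.

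Let now $j=\ell-r$ and $Y=Y_{j,s}$. If $Y=0$, then $|\lambda|\le w$ and $Q_{j,s}=0$ will do. Otherwise, note that $\bpi\,c^\circ(s,\lambda)\psi(\lambda)=\mu(\lambda)c(s,\lambda)\psi_\xi$, and take
\[
Q_{j,s}=e^{\rho(H^j)}\big[q_s(-Y/|Y|)\psi_\xi\big](e^{H^j}).
\]
Since $\big|\frac\lambda{|\lambda|}+\frac Y{|Y|}\big|\lesssim\frac w{|\lambda|}$, the claim follows from \eqref{Acusp} and Lemma \ref{cfun}.
\end{proof}

\subsection{Low frequencies}
A radial function $g$ on $\fa_P$ can be viewed as a radial function on $\R^\nu$. We then write $\check g(|Z|)=\int_{\R^\nu}e^{i\zeta\cdot Z}g\,d\zeta$.

\begin{lemma}\label{hecke}
Fix $a\in C_c^\infty(\fa_P)$. For every radial $g\in L^2(\R^\nu)$,
\[
e^{\rho(H)}\Big\|\int_{\fa_P}a\,g\,\Phi_{\xi,\lambda}(e^H)\,\mu\,d\lambda\Big\|
\lesssim\sum_{j,s}e^{-\delta|H^j|}\int_{\fa_P}\jb{Y_{j,s}-Z}^{-N}|Z|^{n_\xi}\,\big|\check g(|Z|)\big|\,dZ.
\]
\end{lemma}

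\begin{proof}
The polynomial $\bpi$ is harmonic and homogeneous of degree $n_\xi$. By the Bochner--Hecke formula \cite[Theorem IV.3.10]{StWe71}, the Fourier transform of $\bpi g$ on $\fa_P$ is a constant multiple of $\bpi(Z)\check g(|Z|)$. By Proposition \ref{dec}(a), the Fourier transform of $aA_{j,s}$ is $O(e^{-\delta|H^j|}\jb Z^{-N})$. Insert \eqref{decf}.
\end{proof}

\begin{proposition}\label{low}
Let $0\le\re\sigma\le\frac{d+1}2$. Up to a constant of polynomial growth in $\im\sigma$, the quantity $e^{\rho(x^+)}\|\omega_t^{\sigma,0}(x)\|$ is bounded by $\jb t^{-\beta}$. If $t\ge1$ and $|x|\le\frac t2$, it is also bounded by $\sum_\xi t^{-\gamma_\xi}\jb x^{n_\xi}$.
\end{proposition}

\begin{proof}
For $t\le1$, use \eqref{planch} and Proposition \ref{dec}(a). Let $t\ge1$, and let $\mathcal K_\xi=\check g$, where $g=e^{it\phi}\chi_0(\phi)(\phi^2+b)^{-\sigma/2}$. Then
\begin{equation}\label{K}
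|\mathcal K_\xi(v)|\lesssim
\begin{cases}
t^{-\frac\nu2}\jb{v/t}^{-N}&\text{if }\kappa_\xi>0,\\
(t+v)^{-\frac{\nu-1}2}\jb{t-v}^{-\frac{\nu+1}2}&\text{if }\kappa_\xi=0.
\end{cases}
\end{equation}
The first bound is stationary phase, as $\phi$ is smooth with nondegenerate Hessian. The second follows by summing \eqref{E1} over all dyadic $\Lambda\lesssim1$.

In both cases, $v^{n_\xi}|\mathcal K_\xi(v)|\lesssim t^{-\beta_\xi}$ for all $v\geq0$, and $|\mathcal K_\xi(v)|\lesssim t^{-\gamma_\xi}$ for $v\le\frac{3t}4$. Apply Lemma \ref{hecke} with $a=1$ on the support of $g$. If $|H|\le\frac t2$, the region $|Z|>\frac{3t}4$ contributes $O(t^{-N})$.
\end{proof}

\subsection{Intermediate frequencies}
From here until the end of the section, $\sigma=\frac{d+1}2+iy$ with $y\neq0$. (For $y=0$, $\widetilde W_t^\sigma$ vanishes.) An intermediate scale satisfies $\Lambda\le t^2$.

\begin{lemma}\label{tube}
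Let $\Lambda$ be intermediate and $Y\in\fa_P$. Let $a$ be supported in $\frac\Lambda3\le|\lambda|\le2\Lambda$, with $\|\nabla^ka\|\lesssim_k\Lambda^C$ for all $k$. Assume that $\|a\|\lesssim\Lambda^p$ within distance $3\Lambda^{2\varepsilon}$ of $-\R_+Y$, for a fixed $p\in\R$. Then $I=\int_{\fa_P}e^{it\phi+i\lambda\cdot Y}a\,d\lambda$ satisfies
\[
\|I\|\lesssim\Lambda^{p+\frac{r+1}2+C\varepsilon}\,t^{-\frac{r-1}2},\qquad\text{and}\qquad
\|I\|\lesssim\Lambda^{p+\frac{r+3}2+C\varepsilon}\,t^{-\frac r2}\quad\text{if }\kappa_\xi>0.
\]
If $|Y|\le\frac t2$, then $I=O(t^{-N})$.
\end{lemma}

\begin{proof}
The phase has gradient $t\lambda/\phi+Y$, and its higher derivatives are $O(t/\Lambda)$. If $|Y|\le\frac t2$, the gradient has length at least $\frac t4$, and integration by parts gives $I=O(t^{-N})$.

Let $|Y|>\frac t2$. Choose a cut-off $\theta$ with bounded derivatives, equal to $1$ within distance $\Lambda^{2\varepsilon}$ of $-\R_+Y$ and to $0$ beyond distance $2\Lambda^{2\varepsilon}$. On the support of $(1-\theta)a$, the gradient has length $\gtrsim t\Lambda^{2\varepsilon-1}\ge\max(t^\varepsilon,t/\Lambda)$. So this part is $O(t^{-N})$.

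Next, interpolate on unit balls between the bound for $a$ and the bound for a derivative of high order. This gives $\|\nabla^k(\theta a)\|\lesssim\Lambda^{p+\varepsilon}$ for $k\le2r$.

The support of $\theta a$ has volume $O(\Lambda^{1+C\varepsilon})$. Hence
\[
\|\widehat{\theta a}\|_{L^1}\lesssim\|\theta a\|_{H^r}\lesssim\Lambda^{p+\frac12+C\varepsilon}.
\]
Convolving $\widehat{\theta a}$ with the kernel in \eqref{E2} gives the second estimate.

For the first estimate, fix $\varrho\asymp\Lambda$. On the sphere $|\lambda|=\varrho$, the function $\theta a$ agrees with its smooth truncation to a shell of unit thickness. This truncation has support of volume $O(\Lambda^{C\varepsilon})$, so its Fourier transform is $O(\Lambda^{p+C\varepsilon}\jb Z^{-2r})$. The surface measure of the sphere has Fourier transform $O((\varrho/|Z|)^{\frac{r-1}2})$. By convolution, the integral over the sphere is $O(\Lambda^{p+C\varepsilon}(\Lambda/t)^{\frac{r-1}2})$. Now integrate in $\varrho$.
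\end{proof}

\begin{proposition}\label{mid}
The sum of $\omega_t^{\sigma,\Lambda}(x)$ over the intermediate scales is bounded by $C_\sigma t^{-\beta}e^{-\rho(x^+)}$. If $|x|\le\frac t2$, it is bounded by $C_\sigma t^{-N}e^{-\rho(x^+)}$.
\end{proposition}

\begin{proof}
Insert \eqref{decf} in \eqref{planch}, and fix $\xi,j,s$. The amplitude at scale $\Lambda$ is the sum of
\[
a_1=\chi(\phi/\Lambda)(\phi^2+b)^{-\frac\sigma2}|\lambda|^{\frac m2}Q_{j,s},\qquad
a_2=\chi(\phi/\Lambda)(\phi^2+b)^{-\frac\sigma2}\big(\bpi A_{j,s}-|\lambda|^{\frac m2}Q_{j,s}\big).
\]
Since $|Y_{j,s}|\le|x|$, the second assertion follows from the last statement of Lemma \ref{tube}.

By Proposition \ref{dec} and the identity $d=r+m+d_M$, Lemma \ref{tube} applies to $a_2$ with $p=-\frac{r+d_M}2-1+C\varepsilon$. So the contribution of $a_2$ is bounded by
\[
C_\sigma\Lambda^{-\frac{d_M+1}2+C\varepsilon}t^{-\frac{r-1}2},\qquad\text{and by}\qquad
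C_\sigma\Lambda^{\frac{1-d_M}2+C\varepsilon}t^{-\frac r2}\quad\text{if }\kappa_\xi>0.
\]
We fix $\varepsilon$ so that $C\varepsilon\le\frac14$. If $P$ is minimal, the first bound sums to $C_\sigma t^{-\frac{\ell-1}2}$. Otherwise $d_M\ge2$, and the appropriate bound sums to $C_\sigma t^{-\beta_\xi}$.

The amplitude $a_1$ is radial, of size $\Lambda^{-\frac{r+1+d_M}2}$. If $P$ is not minimal, \eqref{E1} and \eqref{E2} bound its contribution by $C_\sigma\Lambda^{-1/2}t^{-\beta_\xi}$. If $P$ is minimal, then $m=d-\ell$. As $Q_{j,s}$ does not depend on $\Lambda$, Lemma \ref{sum} with $n=\ell$ bounds the sum over $\Lambda$ by $C_\sigma t^{-\frac{\ell-1}2}$.
\end{proof}

\subsection{High frequencies}
We identify a section $u$ with the function $x\mapsto u(\exp x)$ on $\fp$. This trivialization is parallel along the rays from the origin. Put $\mathcal L=-J^{1/2}LJ^{-1/2}$.

\begin{lemma}\label{coef}
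The coefficients of $\mathcal L$ are bounded on $\fp$, together with all their derivatives.
\end{lemma}

\begin{proof}
Let $(Z_i)$ be an orthonormal basis of $\fp$. By the formula for the differential of $\exp$, the covariant derivatives along the corresponding orthonormal frame are
\[
\nabla_i=\partial_{\frac{\ad x}{\sinh\ad x}Z_i}-d\tau\big(\tanh(\tfrac12\ad x)Z_i\big).
\]
Moreover, $\partial_Z\log J=\frac12\tr[h_0(\ad x)\ad Z]$, where $h_0(z)=\coth z-z^{-1}$.

Suppose that $h$ is holomorphic and bounded in a strip around $\R$. Then $x\mapsto h(\ad x)$ is bounded with all its derivatives. Indeed, $\ad x$ is symmetric, and we may differentiate Cauchy's formula taken over the boundary of the union of small discs, of fixed radius, around its eigenvalues. So the operators $D_i=J^{1/2}\nabla_iJ^{-1/2}$ have the stated property. Finally $-\mathcal L=\sum D_i^*D_i+B$, with adjoints taken in $L^2(\fp,dx)$.
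\end{proof}

Define $U_0=\mathrm{Id}$ and $U_k(x)=\int_0^1v^{k-1}(\mathcal LU_{k-1})(vx)\,dv$. Then $(k+x\cdot\nabla)U_k=\mathcal LU_{k-1}$, and each $U_k$ is bounded with all its derivatives. Let $\mathcal F$ be the Fourier transform on $\fp$, and let
\[
f_\Lambda(u)=\chi(\sqrt u/\Lambda)\,(u+b)^{-\frac\sigma2}e^{it\sqrt u}.
\]

\begin{lemma}\label{had}
For each $N$ there is $k_0$ such that, at all high scales,
\[
\omega_t^{\sigma,\Lambda}(\exp(-x))=J(x)^{-\frac12}\sum_{k=0}^{k_0}U_k(x)\,\mathcal F^{-1}\big[(-1)^kf_\Lambda^{(k)}(|\zeta|^2)\big](x)+O\big(C_\sigma\Lambda^{-N}e^{-\rho(x^+)}\big).
\]
\end{lemma}

\begin{proof}
Let $e_k(t')=\mathcal F^{-1}[(-\partial_u)^k\cos(t'\sqrt u)|_{u=|\zeta|^2}]$. On the Fourier side one checks that, for $k\ge1$,
\[
(\partial_{t'}^2-\Delta_\fp)e_k=ke_{k-1},\qquad \nabla e_k=-\tfrac x2e_{k-1}.
\]
For radial $w$, the Gauss lemma and the choice of trivialization give
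\[
\mathcal L(wU)=(\Delta_\fp w)U+2\nabla w\cdot\nabla U+w\mathcal LU.
\]
Therefore $\mathcal R(t')=\cos(t'\sqrt L)\delta_0-J^{-1/2}\sum_{k\le k_0}e_k(t')U_k$ has zero Cauchy data and solves
\[
(\partial_{t'}^2+L)\mathcal R=J^{-\frac12}e_{k_0}\,\mathcal LU_{k_0}.
\]

Put $p=k_0-3d$. We have $\widehat{e_{k_0}}=t'^{\,2k_0}h(t'|\zeta|)$, where $h(v)$ and all its derivatives are $O(\jb v^{-k_0})$. Hence
\[
|\partial_{t'}^p\widehat{e_{k_0}}|\lesssim|t'|^{k_0+3d}\jb{t'\zeta}^{-3d},\qquad
\|\partial_{t'}^pe_{k_0}\|_{H^{2d}(\fp)}\lesssim\jb{t'}^{k_0+3d},
\]
and the time derivatives of lower order vanish at $t'=0$. Multiplication by $J^{-1/2}$ is unitary from $L^2(\fp)$ to $L^2(X)$. So Lemma \ref{coef} and Duhamel's formula give
\[
\|L^j\partial_{t'}^p\mathcal R(t')\|_{L^2(X)}\lesssim\jb{t'}^{k_0+3d+2}\qquad(0\le j\le d).
\]

The $K$-invariant set of points within distance $1$ of the orbit of $\exp x$ has volume $\gtrsim e^{2\rho(x^+)}$. So this orbit carries the centers of $\gtrsim e^{2\rho(x^+)}$ disjoint unit balls. The norm of $\partial_{t'}^p\mathcal R$ is constant on the orbit. Summing the local elliptic estimate over these balls, we obtain
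\[
\|\partial_{t'}^p\mathcal R(t',x)\|\lesssim\jb{t'}^{k_0+3d+2}e^{-\rho(x^+)}.
\]

Let $g(v)=f_\Lambda(v^2)$, and use $g(\sqrt L)=\frac1{2\pi}\int\hat g(t')\cos(t'\sqrt L)\,dt'$. The terms $e_k$ produce the sum in the statement. The $p$-th primitive of $\hat g$ is $O(C_\sigma\Lambda^{1-p}\jb{\Lambda(|t'|-t)}^{-N'})$ for every $N'$. After $p$ integrations by parts, and since $\jb t\lesssim\Lambda^{1-\varepsilon}$, the contribution of $\mathcal R$ is bounded by
\[
C_\sigma\Lambda^{-p}\jb t^{k_0+3d+2}e^{-\rho(x^+)}\le C_\sigma\Lambda^{-\varepsilon k_0+6d+2}e^{-\rho(x^+)}.
\]
Take $k_0$ large.
\end{proof}

\begin{proposition}\label{high}
The sum of $\omega_t^{\sigma,\Lambda}(x)$ over the high scales converges locally uniformly for $|x|\ne t$. It is bounded by $C_\sigma t^{-\frac{d-1}2}\jb t^{\frac{d-\ell}2}e^{-\rho(x^+)}$. If $t\ge1$ and $|x|\le\frac t2$, it is bounded by $C_\sigma t^{-N}e^{-\rho(x^+)}$.
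\end{proposition}

\begin{proof}
Each derivative of $f_\Lambda$ gains a factor $t/\Lambda+\Lambda^{-2}\lesssim\Lambda^{-\varepsilon}$. By \eqref{E1}, the $k$-th Euclidean kernel in Lemma \ref{had} is bounded by
\begin{equation}\label{kth}
C_\sigma\,\Lambda^{-k\varepsilon}\,t^{-\frac{d-1}2}\jb{\Lambda(t-|x|)}^{-N}.
\end{equation}
By \eqref{jac}, $J(x)^{-1/2}\lesssim\jb x^{\frac{d-\ell}2}e^{-\rho(x^+)}$. The remainders sum to $O(C_\sigma\jb t^{-N}e^{-\rho(x^+)})$. These bounds give all the assertions, except for the terms with $k=0$ in the region $|t-|x||\le1$. There, apply Lemma \ref{sum} with $n=d$ and $\kappa=0$.
\end{proof}

Propositions \ref{low}, \ref{mid} and \ref{high} prove Theorem \ref{main}(i), and hence the upper bounds in (ii).

They also give the sufficiency in (iii). Let $a\le\gamma$, $N\ge\max(0,a-\beta)$ and $t\geq1$. Since $n_\xi\le\gamma_\xi-\beta$, we have
\[
t^{-\gamma_\xi}\jb x^{n_\xi}\lesssim t^{-a}\jb x^{a-\beta}\quad\text{for }|x|\le\tfrac t2,\qquad
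t^{-\beta}\lesssim t^{-a}\jb x^N\quad\text{for }|x|\ge\tfrac t2.
\]
In particular,
\begin{equation}\label{crude}
e^{\rho(x^+)}\|\omega_t^\sigma(x)\|\le C_\sigma t^{-\gamma}\jb x^{\gamma}\qquad(t\ge1).
\end{equation}

\subsection{Lower bounds}
Fix $\sigma$ with $y\ne0$. Let $\mathcal M(t,R)$ be the supremum in (ii), with $\omega_t^\sigma$ in place of $\widetilde\omega_t^\sigma$.

\smallskip
\noindent\textbf{The light cone.}
Fix $t>0$. By Lemma \ref{had} and \eqref{kth}, only the terms with $k=0$ can produce a discontinuity on the sphere $|x|=t$. The Bessel asymptotics show that, modulo a function continuous near this sphere, $\omega_t^\sigma(\exp(-x))$ equals
\[
c\,J(x)^{-\frac12}|x|^{-\frac{d-1}2}\int_1^\infty\varrho^{-1-iy}e^{i(t-|x|)\varrho}d\varrho\cdot\mathrm{Id},
\]
with $c\ne0$ depending only on $d$. Modulo a continuous function, the integral is $\Gamma(-iy)(-i(t-|x|))^{iy}$. As $|x|$ increases to $t$, this runs infinitely often around a fixed circle centered at $0$, so no continuous term can cancel it. Take $x$ in the direction of $\rho$ and use \eqref{jac}. This gives
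\begin{equation}\label{cone}
\mathcal M(t,2t)\gtrsim t^{-\frac{d-1}2}\jb t^{\frac{d-\ell}2}\qquad(t>0),
\end{equation}
which settles the case $t<1$.

\smallskip
\noindent\textbf{Testing against one series.}
Fix $\xi\in\cS$, and regard $\mathcal K=\mathcal K_\xi$ as a radial function on $\R^\nu$. Given a bounded radial set $\Omega\subset\R^\nu$, define $g$ by $\check g=\mathcal K\mathbf 1_\Omega$, and put
\[
w(x)=\int_{\fa_P}\frac{\chi_0(\phi)}{\varpi(|\lambda|)}\,g(\lambda)\,\Phi_{\xi,\lambda}(x)\,\mu(\lambda)\,d\lambda .
\]
We have $\omega_t^\sigma\in L^2$, because $\re\sigma>\frac d2$. By (F1), (F2) and Parseval's formula on $\R^\nu$, the integral $\int_G\tr(\omega_t^\sigma w^*)$ is a positive constant times $\int_\Omega|\mathcal K|^2$. Hence
\begin{equation}\label{dual}
\int_\Omega|\mathcal K|^2\lesssim\int_{\fa^+}\big(e^{\rho(H)}\|\omega_t^\sigma(e^H)\|\big)\big(e^{\rho(H)}\|w(e^H)\|\big)\,dH.
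\end{equation}
We estimate $w$ by Lemma \ref{hecke}. Recall that $H_j$ ranges in a space of dimension $\ell-j\le r$.

\smallskip
\noindent\textbf{The interior.}
For large $t$, we have $|\mathcal K(v)|\asymp t^{-\gamma_\xi}$ when $v\le\frac t4$. If $\kappa_\xi>0$, this is stationary phase, since $\chi_0(\phi)=1$ at the critical point. If $\kappa_\xi=0$, the Poisson kernel at imaginary time and \eqref{E1} give
\[
\mathcal K(v)=c\,t\,(t^2-v^2)^{-\frac{\nu+1}2}+O(t^{-\nu-1}),\qquad c\ne0.
\]

Let $R_0\le R\le\frac t2$, and let $\Omega$ be the ball of radius $\frac R2$. The left side of \eqref{dual} is then $\asymp t^{-2\gamma_\xi}R^\nu$, and
\[
e^{\rho(H)}\|w(e^H)\|\lesssim t^{-\gamma_\xi}R^{n_\xi}\sum_je^{-\delta|H^j|}\jb{(|H_j|-\tfrac R2)_+}^{-N}.
\]
The integral of this bound over $\fa^+$ is $O(t^{-\gamma_\xi}R^{n_\xi+r})$. Its integral against $\jb H^\gamma$ over $|H|>R$ is $O(t^{-\gamma_\xi})$. By \eqref{dual} and \eqref{crude},
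\[
t^{-\gamma_\xi}R^{n_\xi}\lesssim\mathcal M(t,R)+R^{-1}t^{-\gamma}.
\]
Sum over $\xi$. If $R_0$ is large, the last term is absorbed by the left side. This proves the second line of (ii). Taking $R=\frac t2$, we also get $\mathcal M(t,2t)\gtrsim t^{-\beta_\xi}$ for large $t$ whenever $\kappa_\xi>0$.

\smallskip
\noindent\textbf{Series without mass.}
Let $\kappa_\xi=0$ and $\Omega=\{Z:|t-|Z||\le A\}$. The norm $\|\mathcal K\|_{L^2(\R^\nu)}$ is positive and independent of $t$. By \eqref{K}, $\int_\Omega|\mathcal K|^2\gtrsim1$ if the constant $A$ is large. For large $t$, Lemma \ref{hecke} gives
\[
e^{\rho(H)}\|w(e^H)\|\lesssim t^{-\frac{r-1}2}\sum_je^{-\delta|H^j|}\jb{t-|H_j|}^{-N}.
\]
The integral of this bound is $O(t^{\frac{r-1}2})$, and the region $|H|>2t$ contributes $O(t^{-N})$ to \eqref{dual}. Thus $\mathcal M(t,2t)\gtrsim t^{-\beta_\xi}$ for large $t$.

Together with \eqref{cone}, which also covers bounded $t\ge1$, these bounds prove the third line of (ii). The necessity in (iii) follows from (ii) with $R=R_0$ and with $R=2t$. Theorem \ref{main} is proved.\qed

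\section{Dispersive estimates}\label{dispersive}
We follow the scheme of \cite{AnPi14,Zha21}. Let $\varphi_0(x)\lesssim\jb x^Ce^{-\rho(x^+)}$ be the ground spherical function. For $2\le q<\infty$, convolution with a scalar bi-$K$-invariant kernel $k$ has norm $\lesssim(\int_G\varphi_0|k|^{q/2})^{2/q}$ from $L^{q'}$ to $L^q$ \cite[Lemma 4.1]{Zha21}. By pointwise domination, the same holds on $E$ with $\|k\|$ in place of $|k|$.

\begin{proof}[Proof of Theorem \ref{disp}]
Proposition \ref{low} gives $\|\omega_t^{\sigma,0}(x)\|\lesssim\jb t^{-\gamma}\jb x^\gamma e^{-\rho(x^+)}$. As $q>2$, the low frequency part has norm $O(\jb t^{-\gamma})$.

For the rest, consider the analytic family $(1-\chi_0(\sqrt L))\widetilde W_t^z$. On the line $\re z=0$, it is uniformly bounded on $L^2$. On the line $\re z=\frac{d+1}2$, we use Propositions \ref{mid} and \ref{high} and the inequality $\rho(x^+)\gtrsim|x|$. They show that its kernel is $O(|t|^{-\frac{d-1}2})$ for $|t|<1$ and $O(|t|^{-N})$ for $|t|\ge1$. Stein's interpolation theorem gives the upper bounds.

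For the lower bound, choose $\xi_0$ with $\gamma_{\xi_0}=\gamma$. Choose a real even function $h$ with $\hat h\in C_c^\infty(\R)$, such that $h(\kappa_{\xi_0})\ne0$ and $h(\kappa_\xi)=0$ whenever $\kappa_\xi\ne\kappa_{\xi_0}$. By finite propagation speed, the columns $u_i$ of $h(\sqrt L)\delta_0$ are smooth and compactly supported. By (F1) and (F2),
\[
\sum_i(W_t^\sigma u_i,u_i)=\sum_{\xi\in\cS}c_\xi\int_0^\infty e^{it\phi}(\phi^2+b)^{-\frac\sigma2}h(\phi)^2\varpi_\xi(\varrho)\varrho^{\nu_\xi-1}d\varrho,\qquad c_\xi>0.
\]
As $t\to+\infty$, the behavior of each term is governed by the endpoint $\varrho=0$. The term indexed by $\xi$ equals $c'_\xi h(\kappa_\xi)^2e^{it\kappa_\xi}(i/t)^{\gamma_\xi}+o(t^{-\gamma_\xi})$, with $c'_\xi>0$. The nonzero terms of order $t^{-\gamma}$ all have the same argument. So the sum has modulus $\asymp t^{-\gamma}$.
\end{proof}

\section{Strichartz inequality and applications}\label{appl}

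\subsection{Strichartz inequality}
\begin{corollary}
Let $2<p,q<\infty$ satisfy $(d-1)(\frac12-\frac1q)\le\frac2p\le\gamma$. Then
\[
\|e^{it\sqrt L}\mathbf P_cu\|_{L^p(\R;L^q)}\lesssim\big\|(L+b)^{\frac{d+1}4(\frac12-\frac1q)}u\big\|_{L^2}.
\]
\end{corollary}

\begin{proof}
The bound in Theorem \ref{disp} is $O(|t|^{-2/p})$ for all $t\ne0$. Apply the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality.
\end{proof}

\subsection{Examples}
\emph{Functions.} Let $L=-\Delta-|\rho|^2+\kappa^2$. There is a single series, with $r_\xi=\ell$ and $\nu_\xi=D$, where $D-\ell$ is twice the number of positive reduced roots. So $\beta=\frac{\ell-1}2$. We have $\gamma=\frac D2$ if $\kappa>0$, and $\gamma=D$ if $\kappa=0$.

\smallskip
\emph{Complex groups.} The series correspond to the Weyl group orbits of the weights $\xi$ of $\tau$. With suitable normalizations, $\mu_\xi(\lambda)=c\prod_{\alpha>0}((\alpha\cdot\lambda)^2+(\alpha\cdot\xi)^2)$. Thus $\nu_\xi$ is the dimension of the stabilizer $K_\xi$ of $\xi$ in $K$. If $L$ is invertible, then
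\[
\gamma=\tfrac12\min_\xi\dim K_\xi,\qquad \beta=\tfrac{\ell-1}2.
\]
The trivial bundle gives the exponent $\frac d2$ of \cite{Zha21}. For massive $1$-forms on $\mathrm{SL}(n,\mathbb C)/\mathrm{SU}(n)$, the weights are $0$ and the roots. Hence $\gamma=\frac{(n-2)^2+1}2$, instead of $\frac{n^2-1}2$.

\smallskip
\emph{Differential forms.} Suppose that $\ell_0=\operatorname{rk}_{\mathbb C}G-\operatorname{rk}_{\mathbb C}K>0$. Let $L$ be the Hodge Laplacian on $p$-forms plus a positive constant, where $|2p-d|\le\ell_0$. Every series has $r_\xi\ge\ell_0$, and some series has $r_\xi=\ell_0$ and $\mu_\xi(0)>0$ \cite[Sections 2--4]{Olb02}. Hence
\[
\gamma=\tfrac{\ell_0}2,\qquad \beta=\tfrac12\min(\ell-1,\ell_0).
\]
On $\mathrm{SL}(n,\R)/\mathrm{SO}(n)$ with $n\geq3$, this gives $\gamma=\beta=\frac12\lfloor\frac{n-1}2\rfloor$. The optimal form of \eqref{form} then has no polynomial factor at all.

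\end{document}
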